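# A one-page proof of the real Nullstellensatz for matrices of noncommutative polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nelson's real Nullstellensatz says that the vanishing radical of a finitely generated submodule of $\mathbb R\langle x,x^*\rangle^{1\times\ell}$ equals its real radical. We prove it by choosing a basis that maximizes one explicit ratio and then writing down the required matrices entry by entry. Beyond elementary linear algebra, we use only that a continuous function on a sphere has a maximum and that the derivative vanishes there. The same argument gives the Helton–Klep–Nelson version with a linear matrix inequality. We also show that the theorem holds over an ordered field exactly when the field is real closed.

## 1. Introduction

### The theorem

Let $A=\mathbb R\langle x,x^*\rangle$ be the free algebra on the *letters* $x_1,\dots,x_g,x_1^*,\dots,x_g^*$, with its usual involution. For a matrix over $A$, put $(m_{ij})^*=(m_{ji}^*)$. Let $F=A^{1\times\ell}$ be the left module of rows, with standard basis $e_1,\dots,e_\ell$. Let $F_d$ be the finite-dimensional space of rows of degree at most $d$.

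A *point* of size $n$ is a pair $(X,v)$ with $X\in(\mathbb R^{n\times n})^g$ and $v=(v_1,\dots,v_\ell)\in(\mathbb R^n)^\ell$. Polynomials are evaluated by $x_i\mapsto X_i$ and $x_i^*\mapsto X_i^{\mathsf T}$. A row $a\in F$ *vanishes* at $(X,v)$ if
$$a(X)v:=a_1(X)v_1+\dots+a_\ell(X)v_\ell=0 .$$
A matrix with $\ell$ columns vanishes at $(X,v)$ if all its rows do.

For a submodule $J\subseteq F$, put
$$N_J=\operatorname{span}\{a^*b:\ a,b\in F,\ a\in J\text{ or }b\in J\}\subseteq A^{\ell\times\ell}.$$
This is the space $\mathbb R^{\ell\times1}J+J^*\mathbb R^{1\times\ell}$ of [N]. Indeed, the rows of $a^*b$ are left multiples of $b$, and the matrix with rows $b_1,\dots,b_\ell$ is $\sum_i e_i^*b_i$.

The submodule $J$ is *real* if, for every finite family of rows $a_i$,
$$\sum_i a_i^*a_i\in N_J\quad\Longrightarrow\quad\text{every }a_i\in J .$$
The *real radical* $\sqrt[\mathrm{rr}]{I}$ of a submodule $I$ is the intersection of the real submodules containing $I$. It is itself real.

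**Theorem 1** (Nelson [N, Theorem 1.3]). *Let $p_i\in A^{\nu_i\times\ell}$ for $1\le i\le k$, and let $I\subseteq F$ be the submodule generated by their rows. A matrix $q\in A^{\nu\times\ell}$ vanishes at every point where $p_1,\dots,p_k$ vanish if and only if every row of $q$ lies in $\sqrt[\mathrm{rr}]{I}$.*

*Consequently, if $I$ is real, every such $q$ has the form $r_1p_1+\dots+r_kp_k$ with $r_i\in A^{\nu\times\nu_i}$.*

### Earlier proofs

The analogue without involution, for $\ell=1$, is due to Bergman [HM, Theorem 6.3]. Cimprič, Helton, McCullough and Nelson [CHMN] proved Theorem 1 for $\ell=1$. They first show by an algorithm that the real radical is finitely generated, and then realize it as the null space of a positive functional.

Nelson's proof [N, §§2–5] uses chip spaces, two kinds of monomial order, Hankel matrices, convex separation, a flat extension theorem and the GNS construction. Helton, Klep and Nelson [HKN] recover the theorem from a Positivstellensatz that builds on this machinery.

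The simplest earlier proof I know of is the recent one by Cimprič [C, §6], which avoids Gröbner bases and the GNS construction. He derives the Nullstellensatz [C, Corollary 6.10] from three structural facts [C, Theorem E and Corollary 6.5]:

- The real radical of a finitely generated submodule is finitely generated.
- A finitely generated real submodule is an intersection of real maximal submodules of finite codimension.
- These maximal submodules are kernels of evaluations.

His tools include what he calls positive truncation and adjoint extension.

### What is new

The main contribution is the proof in Section 2. It rests on one observation. Realness says that the denominator of
$$\frac{\det(f_1,\dots,f_n)^4}{\big\|\,f_1^*f_1+\dots+f_n^*f_n \bmod N_J\,\big\|^{2n}}$$
does not vanish, so this ratio has a maximum. The first-order conditions at the maximum are the identities needed to write down a zero of $J\cap F_d$.

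This removes three parts of the earlier arguments.

1. **No structure theory.** We need no monomial orders, leading terms, maximal submodules or finite generation of the real radical.
2. **No convexity.** We use no cone, separation theorem or semidefinite duality. One maximization supplies both a bilinear form and an orthonormal basis for it.
3. **No extension step.** No functional or partially defined operator has to be extended. The matrices are given by a formula, from which one reads off that $x_i$ and $x_i^*$ receive transposed matrices.

Section 2 quotes no result from the literature. It does not reprove the algorithm of [N] or the structure theorems of [C], since Theorem 1 does not need them. Section 3 gives two by-products: a short proof of a result of [HKN], and a characterization of real closed fields that I have not seen stated before.

Two ideas are borrowed. Choosing a basis by maximizing a determinant is the classical device behind Auerbach's lemma and John's ellipsoid theorem [J], and is related to the log-determinant barrier of semidefinite programming. Truncating at degree $d$ and inducting on word length is Bergman's argument. The matrices we obtain are, in coordinates, compressed multiplication operators like those of [M] and [HKM].

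## 2. The proof

**Proposition 2.** *Let $J\subseteq F$ be any real submodule, and suppose $F_d\not\subseteq J$. There is a point $(X,v)$ of size $n=\dim F_d/(F_d\cap J)$ such that, for all $a\in F_d$,*
$$a(X)v=0\iff a\in J .$$

*Proof.* Write $F_d=U\oplus(F_d\cap J)$, so that $\dim U=n\ge1$. Give the vector space $A^{\ell\times\ell}/N_J$ any inner product, for instance by declaring a basis orthonormal. Write $[m]$ for the class of a matrix $m$.

**Step 1: choose a basis.** For $f=(f_1,\dots,f_n)\in U^n$, let $\det f$ be the determinant of $f$ relative to a fixed basis of $U$, and put
$$s(f)=[f_1^*f_1+\dots+f_n^*f_n].$$
Since $J$ is real and $U\cap J=0$, we have $s(f)\neq0$ whenever $f\ne0$. Hence
$$\rho(f)=\frac{(\det f)^4}{\|s(f)\|^{2n}}$$
is continuous on $U^n\setminus\{0\}$. Its numerator and denominator are homogeneous polynomials of degree $4n$, so its maximum on a unit sphere is a global maximum.

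Fix a maximizer $f$. It is a basis of $U$, because the maximum is positive. Rescale it so that $s=s(f)$ satisfies $\|s\|^2=n$. Define
$$B(a,b)=\tfrac12\big\langle s,\,[a^*b+b^*a]\big\rangle\qquad(a,b\in F).$$
Directly from this definition, for every letter $y$,
$$B(a,yb)=B(b,y^*a),\qquad\text{and}\qquad B(a,b)=0\ \text{ if } b\in J. \tag{1}$$

Now replace $f_i$ by $f_i+tf_j$, where $t$ is small and $i=j$ is allowed. The determinant is multiplied by $1+t\delta_{ij}$, and $\|s\|^2$ becomes $n+4tB(f_i,f_j)+O(t^2)$. So $\rho$ is multiplied by
$$1+4t\big(\delta_{ij}-B(f_i,f_j)\big)+O(t^2).$$
By maximality the linear term vanishes:
$$B(f_i,f_j)=\delta_{ij}. \tag{2}$$

**Step 2: write down the point.** For $a\in F$ and each letter $y$, put
$$\varphi(a)=\big(B(f_i,a)\big)_{i}\in\mathbb R^n,\qquad M_y=\big(B(f_i,yf_j)\big)_{i,j}\in\mathbb R^{n\times n}.$$
Take
$$X=(M_{x_1},\dots,M_{x_g}),\qquad v=(\varphi(e_1),\dots,\varphi(e_\ell)).$$
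By (1), $M_{y^*}=M_y^{\mathsf T}$, so every letter $y$ evaluates to $M_y$ at $X$.

By (1) and (2), $\varphi$ kills $J$ and sends $f_1,\dots,f_n$ to the standard basis of $\mathbb R^n$. Thus the kernel of $\varphi$ on $F_d$ is $F_d\cap J$. Moreover,
$$\varphi(ya)=M_y\,\varphi(a)\qquad(a\in F_d). \tag{3}$$
Indeed, for $a=f_j$ both sides are the $j$th column of $M_y$, and for $a\in J$ both sides are zero.

Applying (3) one letter at a time gives $\varphi(we_m)=w(X)v_m$ for every word $w$ of length at most $d$ and every $m$. By linearity, $a(X)v=\varphi(a)$ for all $a\in F_d$. ∎

*Proof of Theorem 1.* The rows that vanish at a given point $(X,v)$ form a submodule $Z$. The functional $m\mapsto v^{\mathsf T}m(X)v$ sends $a^*b$ to $(a(X)v)^{\mathsf T}b(X)v$. It therefore kills $N_Z$ and sends $\sum a_i^*a_i$ to $\sum\|a_i(X)v\|^2$, so $Z$ is real. If the $p_i$ vanish at $(X,v)$, then $I\subseteq Z$, and hence $\sqrt[\mathrm{rr}]{I}\subseteq Z$. This proves "if".

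Conversely, suppose some row of $q$ lies outside $J=\sqrt[\mathrm{rr}]{I}$. Choose $d$ at least as large as the degrees of $q,p_1,\dots,p_k$. At the point given by Proposition 2, every $p_i$ vanishes and $q$ does not.

Finally, if $I$ is real, then $\sqrt[\mathrm{rr}]{I}=I$. Each row of $q$ is then a left $A$-linear combination of rows of the $p_i$, which says that $q=\sum r_ip_i$. ∎

## 3. Two by-products

Nothing in this section is needed for Theorem 1.

### Adding a linear matrix inequality

Let $L=L^*\in A^{\mu\times\mu}$ have degree at most one. Following [HKN], call a submodule $J$ *$L$-real* if
$$\sum_i a_i^*a_i+\sum_j h_j^*Lh_j\in N_J\qquad(a_i\in F,\ h_j\in A^{\mu\times\ell})$$
implies that every $a_i$, and every row of every $Lh_j$, lies in $J$.

The next statement is [HKN, Proposition 1.6]. The authors note that their proof requires some of the heaviest results of that paper. Here it needs one more determinant.

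**Theorem 3** (Helton–Klep–Nelson). *Let $I\subseteq F$ be a finitely generated submodule, and let $J$ be the smallest $L$-real submodule containing it. A row $a$ lies in $J$ if and only if it vanishes at every point $(X,v)$ where $I$ vanishes and $L(X)\succeq0$.*

*Proof.* If $L(X)\succeq0$, then $\xi^{\mathsf T}L(X)\xi=0$ forces $L(X)\xi=0$. Applying $m\mapsto v^{\mathsf T}m(X)v$ as before shows that the rows vanishing at $(X,v)$ form an $L$-real submodule. This proves "only if".

Now let $a\notin J$. Choose $d$ so that $F_d$ contains $a$ and generators of $I$, and take $U$, $n$ and the inner product as in Section 2. Let $H$ be the space of $\mu\times\ell$ matrices with rows in $F_d$, and let
$$H_0=\{h\in H:\text{ every row of }Lh\text{ lies in }J\}.$$
Write $H=W\oplus H_0$ and $n'=\dim W$. For $(f,h)\in U^n\times W^{n'}$, put
$$s(f,h)=\Big[\sum_i f_i^*f_i+\sum_j h_j^*Lh_j\Big].$$
Since $J$ is $L$-real, this is nonzero unless $(f,h)=0$. We may therefore maximize
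$$\frac{(\det f\cdot\det h)^4}{\|s(f,h)\|^{2(n+n')}},$$
where an empty determinant is $1$. Rescale a maximizer so that $s=s(f,h)$ satisfies $\|s\|^2=n+n'$.

Define $B$ from $s$ as before, and put
$$C(u,u')=\tfrac12\big\langle s,\,[u^*Lu'+(u')^*Lu]\big\rangle\qquad(u,u'\in H).$$
The variations of Step 1, applied to $f$ and to $h$, give $B(f_i,f_j)=\delta_{ij}$ and $C(h_i,h_j)=\delta_{ij}$. The form $C$ vanishes when either argument lies in $H_0$, so it is positive semidefinite on $H$.

Step 2 applies unchanged and gives a point $(X,v)$ where $I$ vanishes and $a$ does not. It remains to check that $L(X)\succeq0$. Every $\xi\in(\mathbb R^n)^\mu$ equals $(\varphi(u_1),\dots,\varphi(u_\mu))$ for some matrix $u$ with rows $u_i\in U$. By (2), $\varphi(u_i)^{\mathsf T}\varphi(b)=B(u_i,b)$ for all $b\in F$. Using (3) and $\deg L\le1$, we get
$$\xi^{\mathsf T}L(X)\xi=\sum_{i,j}\varphi(u_i)^{\mathsf T}\varphi(L_{ij}u_j)=\sum_{i,j}B(u_i,L_{ij}u_j)=C(u,u)\ge0 .\qquad∎$$

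### Real closedness is necessary

Bergman's theorem is pure linear algebra, and one might hope to remove the maximization from our proof too. The next result shows that any proof must use that $\mathbb R$ is real closed. The definitions of Section 1 make sense over any ordered field $K$, with coefficients and points both taken over $K$.

**Theorem 4.** *Theorem 1 holds over an ordered field $K$ if and only if $K$ is real closed. Otherwise it already fails for $g=\ell=1$.*

*Proof.* Suppose $K$ is real closed. A continuous semialgebraic function on a nonempty closed bounded semialgebraic subset of $K^r$ attains its maximum [BCR, §2.5]. Positive elements have square roots, so the rescalings in Step 1 are possible. The expansion in $t$ is that of a rational function, and a nonzero linear term would contradict maximality over any ordered field. Hence Section 2 applies over $K$.

Now suppose $K$ differs from its real closure $R$. A $K$-automorphism of $R$ preserves squares, and hence the order. It permutes the finitely many roots in $R$ of each nonzero polynomial over $K$, so it fixes them and is the identity. Thus $R/K$ is not Galois. As the characteristic is zero, some $\alpha\in R$ has a minimal polynomial $P$ over $K$ that does not split in $R$.

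Let $I\subseteq K\langle x,x^*\rangle$ be the left ideal generated by
$$P(x)\qquad\text{and}\qquad (x-x^*)x^i\quad(0\le i<\deg P).$$
The homomorphism $\varepsilon:K\langle x,x^*\rangle\to R$ with $x,x^*\mapsto\alpha$ satisfies $\varepsilon(a^*b)=\varepsilon(a)\varepsilon(b)$. Its kernel is therefore real, and it contains $I$. So $1\notin\sqrt[\mathrm{rr}]{I}$.

Suppose $I$ vanishes at a point $(X,v)$ over $K$ with $v\ne0$. The span $V$ of the vectors $X^iv$, $0\le i<\deg P$, is invariant under $X$ and killed by $P(X)$. Since $P$ is irreducible, it is the minimal polynomial of $X|_V$. Also, $X$ and $X^{\mathsf T}$ agree on $V$, so $X|_V$ is self-adjoint for the standard inner product. By the spectral theorem over $R$, the polynomial $P$ splits in $R$, a contradiction.

Thus $v=0$ at every zero of $I$. The polynomial $q=1$ vanishes at all these points but does not lie in $\sqrt[\mathrm{rr}]{I}$. ∎
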